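\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{url}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Li}{Li}
\allowdisplaybreaks[4]

\begin{document}
\title[Natural boundaries of zeros]
{Natural boundaries for the zeros of the deformed exponential function, and a converse to the triple and quintuple product identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30B40, 30C15; Secondary 11F27, 30E15, 34K06}
\keywords{Deformed exponential function; natural boundary; gap theorem; triple product; quintuple product; Airy function}

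\begin{abstract}
Let $\Phi(x,q)=\sum_{n\in\Z}c_nq^{n(n-1)/2}x^n$, where the $c_n$ are arbitrary complex numbers with $\limsup|c_n|^{1/n^2}=1$. We prove that a zero $x(q)$ of $\Phi$ which continues analytically across one point of the circle $|q|=1$ is a monomial in $q^{1/2}$, produced by a reflection symmetry of the coefficients. Hence the circle is the natural boundary of every zero $x_k(q)$ of the deformed exponential function $\sum_{n\ge0}q^{n(n-1)/2}x^n/n!$. We also deduce that, up to rescaling, the triple product and the quintuple product are the only series $\Phi$ whose zeros are all algebraic. Finally, we obtain complete asymptotic expansions for the coefficients of $x_k(q)$ and $1/x_k(q)$. They show that Sokal's strongest positivity conjecture, which is false in general, has only finitely many exceptions for each $k$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\D$ be the open unit disc and $\T$ its boundary. For $|q|\le1$, the deformed exponential function
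\begin{equation}\label{fx}
f(x,q)=\sum_{n=0}^{\infty}\frac{x^n}{n!}q^{n(n-1)/2}
\end{equation}
is the entire solution of $y'(x)=y(qx)$ with $y(0)=1$. Its zeros govern several problems in graph enumeration and statistical mechanics \cite{DPRRW,sokal2009}. For $0<q<1$ they are simple and negative \cite{iserles,morris}, say $0>x_1>x_2>\cdots$, and we normalize them by
\[x_k(q)=-kq^{1-k}X_k(q).\]
Langley \cite{langley} proved that $X_k(q)$ has a positive limit as $k\to\infty$. Zhang \cite{Zhang} showed that the limit is $1$ and found the next term. Wang and Zhang \cite{WZ} then expanded $X_k(q)$ to all orders in $1/k$, with coefficients that are polynomials in the Eisenstein series $E_2,E_4,E_6$.

Sokal \cite{sokal2009} proposed to fix $k$ and regard the zero as an analytic function of $q$. Write
\begin{equation}\label{akn}
X_k(q)=1+\sum_{n=1}^\infty a_{k,n}q^n,\qquad \frac1{X_k(q)}=1-\sum_{n=1}^\infty \hat a_{k,n}q^n.
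\end{equation}
In increasing order of strength, he conjectured that these series converge in $\D$, that $a_{k,n}\ge0$, and that $\hat a_{k,n}\ge0$. Kuznetsov \cite{Kuz} checked both inequalities for $n\le300$ and all $k$. Xie and Zhang \cite{XZ} have recently proved the first two conjectures. They showed moreover that the zeros remain simple on $\T\setminus\{1\}$, and that $a_{k,n}-1/(ke)$ is square summable in $n$. The third conjecture was disproved by Tserkovny and Bushuev, who found that $\hat a_{64,840}<0$ (see \cite[Section 1.1]{XZ}).

This leaves the question whether $\D$ is the true domain of $X_k$. No obstruction is apparent, since the simplicity of the zeros makes $X_k$ infinitely differentiable on $\T\setminus\{1\}$. The classical gap theorems of Borel and Fabry show that $f(x,\cdot)$ has $\T$ as a natural boundary for each $x\neq0$, but a series with a natural boundary can have elementary zeros. Two famous examples are the triple and quintuple product identities \cite[Chapter 1]{Berndt}:
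\begin{align}
\sum_{n\in\Z}q^{n(n-1)/2}x^n&=\prod_{n=1}^\infty(1-q^n)(1+q^{n-1}x)(1+q^n/x),\label{triple}\\
\sum_{n\in\Z}q^{n(3n+1)/2}(x^{3n}-x^{-3n-1})&=\prod_{n=1}^\infty(1-q^n)(1-q^nx)(1-q^{n-1}/x)\nonumber\\
&\qquad\quad\times(1-q^{2n-1}x^2)(1-q^{2n-1}/x^2).\label{quintuple}
\end{align}
The expansions in \cite{WZ,Zhang} come precisely from comparing $f$ with \eqref{triple}. One therefore wants to know which series of this shape have zeros that extend beyond $\D$, and in particular which have algebraic zeros.

We answer this for all coefficient sequences. Throughout the paper,
\begin{equation}\label{Phi}
\Phi(x,q)=\sum_{n\in\Z}c_nq^{n(n-1)/2}x^n,\qquad c_n\in\mathbb{C},\qquad \limsup_{|n|\to\infty}|c_n|^{1/n^2}=1.
\end{equation}
The last condition says only that, for $x\ne0$, the series converges when $|q|<1$ and diverges when $|q|>1$. A \emph{branch of zeros} of $\Phi$ is a nonvanishing holomorphic function $x(q)$, defined on some disc in $\D\setminus\{0\}$, such that $\Phi(x(q),q)=0$. We say that it \emph{crosses} $\T$ if it can be continued analytically, along some path in $\D\setminus\{0\}$, to a neighbourhood of a point of $\T$.

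\begin{theorem}\label{thm1}
A branch of zeros of $\Phi$ crosses $\T$ if and only if
\[x(q)=\gamma q^{(1-m)/2}\]
for some integer $m$ and some $\gamma\neq0$. In that case
\begin{equation}\label{reflect}
c_{m-n}\gamma^{m-n}=-c_n\gamma^n\qquad(n\in\Z).
\end{equation}
\end{theorem}

A one-sided sequence satisfying \eqref{reflect} has finite support, which \eqref{Phi} excludes. This gives the following consequence.

\begin{corollary}\label{cor1}
If $c_n=0$ for all $n<0$, then no branch of zeros of $\Phi$ crosses $\T$. In particular, $\T$ is the natural boundary of $X_k$ for every $k\ge1$.
\end{corollary}

The corollary applies equally to the partial theta function, where $c_n=1$ for $n\ge0$. A two-sided series can have zeros of both kinds. For instance, when $c_n=2n-1$, the only solution of \eqref{reflect} is $m=\gamma=1$, so $x=1$ is the only branch that crosses $\T$. Our second result shows that \eqref{triple} and \eqref{quintuple} have no further relatives.

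\begin{theorem}\label{thm2}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] Every branch of zeros of $\Phi$ crosses $\T$.
\item[(ii)] Every branch of zeros of $\Phi$ is an algebraic function of $q$.
\item[(iii)] There are integers $r$ and $L\ge1$, and nonzero constants $C,\lambda,\omega$ with $|\omega|=1$, such that $c_n=0$ for $n\not\equiv r\pmod L$ and
\[c_{r+Lj}=C\lambda^j\omega^{j^2}\chi(j)\qquad(j\in\Z),\]
where $\chi$ is either the constant $1$ or the Legendre symbol $\big(\frac{\cdot}{3}\big)$.
\end{enumerate}
\end{theorem}

The two choices of $\chi$ give \eqref{triple} and \eqref{quintuple}, up to a monomial factor and a monomial change of variables. These are the rank one Macdonald identities \cite{Macdonald}. The closest converse known to us is that of Aoki and Kawanoue \cite{AK}, who characterize root systems through the expansions of products of binomials. No product form is assumed in Theorem \ref{thm2}.

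We return to $f$. Every point of $\T$ is singular for $X_k$, but only $q=1$ affects the coefficients \eqref{akn} to any algebraic order. Let $-\alpha_1>-\alpha_2>\cdots$ be the zeros of the Airy function $\Ai$, and put
\[\beta_k=\frac{\alpha_k}{2^{1/3}\Gamma(1/3)}>0.\]

\begin{theorem}\label{thm3}
For each $k\ge1$ there are real numbers $B_{k,j}$ and $\hat B_{k,j}$ such that we have the asymptotic expansions, as $n\to\infty$,
\begin{align*}
a_{k,n}&\sim\frac1{ke}\Big(1+\beta_kn^{-2/3}+\sum_{j\ge4}B_{k,j}n^{-j/3}\Big),\\
\hat a_{k,n}&\sim ke\Big(\frac{10}9\beta_kn^{-8/3}+\sum_{j\ge10}\hat B_{k,j}n^{-j/3}\Big).
\end{align*}
In particular, for each $k$ we have $\hat a_{k,n}>0$ for all sufficiently large $n$.
\end{theorem}

The first expansion refines the square summability in \cite[Theorem 1.2]{XZ}. The appearance of Airy zeros in $x_k(q)$ as $q\to1$ was anticipated by Sokal \cite{sokal2009} and is proved for real $q$ in \cite{DPRRW}. We need it along the circle and with all derivatives.

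Section \ref{pre} introduces a Gaussian transform that isolates the terms of $\Phi$ with $|n|$ near a large integer. In Section \ref{proof} we use it to prove a gap theorem along analytic curves, which implies Theorem \ref{thm1}. Theorem \ref{thm2} is proved in Section \ref{products}, and Theorem \ref{thm3} in Section \ref{coefficients}.

\begin{remark}
The proofs of Theorems \ref{thm1} and \ref{thm2} do not use \cite{XZ}. Theorem \ref{thm3} uses the results of that paper stated in Section \ref{coefficients}. We obtain no explicit bound for the last $n$ with $\hat a_{k,n}\le0$. Nor do we settle the conjecture in \cite{sokal2009} on the separation of the zeros of $\sum_n\binom Nnx^nw^{n(N-n)}$ for $|w|>1$.
\end{remark}

\section{Preliminary Results}\label{pre}
It is convenient to use logarithmic variables. For $\re t>0$ let
\begin{equation}\label{u}
u(z,t):=\Phi(e^{z-t/2},e^{-t})=\sum_{n\in\Z}c_ne^{nz-n^2t/2}.
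\end{equation}
We shall restrict $u$ to a curve $z=\phi(t)$. The tools are a version of the Fourier--Bros--Iagolnitzer transform \cite{Sjostrand}, and the choice of a dominant index as in Wiman--Valiron theory \cite{Hayman}.

In this section we fix $0<\eta<1/100$ and a function $\phi$ holomorphic near the disc $\Delta=\{|t|\le4\sqrt\eta\}$. Implied constants may depend on both. For $g$ holomorphic near $\Delta$, $M\ge1$ and $\tau\in\R$, define
\[T_M[g](\tau)=\frac M{i\sqrt\pi}\int_{\eta-2i\sqrt\eta}^{\eta+2i\sqrt\eta}g(t)e^{M^2(t^2-2\tau t)}\,dt,\qquad \|g\|=\max_\Delta|g|.\]
We also put
\[E_M(n,\tau)=\exp\Big(n\phi(\tau)-M^2\tau^2-\frac{n^2}{4M^2}\phi'(\tau)^2\Big)\qquad(|\tau|\le3\eta).\]

\begin{lemma}\label{transform}
We have
\begin{align}
|T_M[g](\tau)|&\le M\|g\|e^{-\eta\tau M^2}&&(\tau\ge\eta),\label{right}\\
|T_M[g](\tau)|&\le M\|g\|e^{-\eta^2M^2}&&(-1\le\tau\le-\eta).\label{left}
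\end{align}
Moreover, as $M\to\infty$, uniformly for $|\tau|\le\eta$ and $|n|\le2M$,
\begin{equation}\label{middle}
T_M[e^{n\phi}](\tau)=(1+o(1))E_M(n,\tau).
\end{equation}
\end{lemma}
\begin{proof}
Every path used below has length less than $1$. If $\tau\ge\eta$, then on the line $\re t=\eta$ we have $\re(t^2-2\tau t)\le\eta^2-2\tau\eta\le-\eta\tau$. This gives \eqref{right}.

If $|\tau|\le1$, then on the horizontal segments $\im t=\pm2\sqrt\eta$, $|\re t|\le\eta$,
\begin{equation}\label{horizontal}
\re(t^2-2\tau t)\le\eta^2-4\eta+2\eta\le-\eta.
\end{equation}
For $-1\le\tau\le-\eta$, use these segments to move the path to $\re t=-\eta$. There $\re(t^2-2\tau t)\le\eta^2+2\tau\eta\le-\eta^2$, and \eqref{left} follows.

For \eqref{middle}, move the path to $\re t=\tau$. By \eqref{horizontal} the horizontal parts contribute at most $e^{-\eta M^2+O(M)}$, whereas $|E_M(n,\tau)|\ge e^{-\eta^2M^2-O(M)}$. With $t=\tau+iy/M$, the vertical part equals
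\[e^{n\phi(\tau)-M^2\tau^2}\frac1{\sqrt\pi}\int_{|y|\le2\sqrt\eta M}e^{-y^2+n(\phi(\tau+iy/M)-\phi(\tau))}\,dy.\]
Set $a=n\phi'(\tau)/M$, which is bounded. The second term in the exponent is both $O(|y|)$ and $iay+O(y^2/M)$. Hence the normalized integral is $e^{-a^2/4}+o(1)$ uniformly, which proves \eqref{middle}.
\end{proof}

The coefficients $c_n$ may be very irregular. The next lemma finds indices near which they are controlled nonetheless. For a positive integer $M$ we write
\[s_n=\frac{n^2-M^2}{4M^2}.\]
Note that $|s_n|\le2\eta$ implies $M/2\le|n|\le2M$.

\begin{lemma}\label{index}
There are a sequence of integers $M\to\infty$, and integers $p=p(M)$ with $s_p\to0$, such that the numbers
\[W_n=c_nE_M(n,s_n-s_p/2)\qquad(|s_n|\le2\eta)\]
satisfy $\log|W_p|=o(M^2)$ and
\begin{equation}\label{dominate}
|W_n|\le|W_p|\exp\big(-d^2/32+O(1+|d|)\big),\qquad d=|n|-|p|.
\end{equation}
\end{lemma}
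\begin{proof}
By \eqref{Phi} we can let $M\to\infty$ in such a way that $\log\max(|c_M|,|c_{-M}|)=o(M^2)$. Among the $n$ with $|s_n|\le2\eta$, let $p$ maximize
\[V_n=|c_n|\exp\big(n\re\phi(s_n/2)-M^2s_n^2/2\big).\]
Comparison with $n=\pm M$ gives $\log V_p\ge-o(M^2)$. On the other hand, \eqref{Phi} gives $\log|c_p|\le o(M^2)$. Therefore $s_p\to0$ and $\log|c_p|=o(M^2)$, so $\log|W_p|=o(M^2)$.

Next,
\begin{equation}\label{spacing}
M(s_n-s_p)=\frac{|n|+|p|}{4M}\,d,
\end{equation}
and the fraction lies between $1/4$ and $1$. It follows that
\[n\phi(s_n-s_p/2)=n\phi(s_n/2)+O(|d|).\]
Since $(s_n-s_p/2)^2=\frac12s_n^2+\frac12(s_n-s_p)^2-\frac14s_p^2$, we obtain
\[|W_n|=V_n\exp\Big(\frac{M^2s_p^2}4-\frac{M^2(s_n-s_p)^2}2+O(1+|d|)\Big).\]
Now \eqref{dominate} follows from $V_n\le V_p$ and \eqref{spacing}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{proof}
On the curve $z=\phi(t)$, the $n$-th term of \eqref{u} has local frequency $n^2/2-n\phi'(t)$. The frequencies of two different terms $n,n'$ agree only when $n+n'=2\phi'(t)$. The following gap theorem says that no singularity can cancel without such a coincidence.

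\begin{proposition}\label{gap}
Let $\phi$ be holomorphic near a point $t_0\in i\R$. If the function $U(t)=u(\phi(t),t)$, defined near $t_0$ for $\re t>0$, extends holomorphically to a neighbourhood of $t_0$, then $2\phi'(t_0)$ is an integer.
\end{proposition}
\begin{proof}
Replacing $c_n$ by $c_ne^{-n^2t_0/2}$, we may assume that $t_0=0$. Choose $\eta$ so small that $\phi$ and $U$ are holomorphic near $\Delta$, and take $M,p,W_n$ from Lemma \ref{index}. By \eqref{dominate} we may pass to a subsequence along which $p$ has constant sign and all the limits
\[b_d^{\pm}=\lim_{M\to\infty}\frac{W_{\pm(|p|+d)}}{W_p}\qquad(d\in\Z)\]
exist. One of $b_0^+,b_0^-$ equals $1$, and
\begin{equation}\label{bd}
|b_d^\pm|\le\exp\big(-d^2/32+O(1+|d|)\big).
\end{equation}

Fix $\xi\in\R$, and put $\sigma=s_p/2+\xi/M$ and $\tau_n=s_n-\sigma$. For large $M$ we have $|\sigma|\le\eta$. The series for $U$ converges uniformly on the segment of integration in $T_M$, so
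\begin{equation}\label{key}
T_M[U](-\tfrac14-\sigma)=\sum_{n\in\Z}c_nT_M[e^{n\phi}](\tau_n).
\end{equation}
By \eqref{left}, the left side is $O(Me^{-\eta^2M^2})$.

We first discard the terms with $|\tau_n|\ge\eta$. If $\tau_n\le-\eta$, then $|n|\le M$ and $\tau_n\ge-1$. By \eqref{Phi} and \eqref{left}, these terms contribute at most $e^{-\eta^2M^2+o(M^2)}$. If $\tau_n\ge\eta$, then $|n|\ge M$ and
\[n^2=M^2(1+4\sigma+4\tau_n)\le3M^2\tau_n/\eta.\]
By \eqref{Phi} and \eqref{right}, such a term is at most $e^{-\eta^2n^2/3+o(n^2)}$ in modulus. Hence \eqref{key} and \eqref{middle} yield
\begin{equation}\label{central}
\sum_{|\tau_n|<\eta}(1+o(1))\,c_nE_M(n,\tau_n)=O(e^{-\eta^2M^2/4}),
\end{equation}
where the $o(1)$ is uniform in $n$.

Every index in \eqref{central} satisfies $|s_n|\le2\eta$. Expanding in $\xi/M$, we find that
\[c_nE_M(n,\tau_n)=W_n\,e^{Ms_p\xi-\xi^2}\exp\Big(2M(s_n-s_p)\xi-\frac nM\phi'(\tau_n)\xi+O_\xi(1/M)\Big).\]
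Write $n=\pm(|p|+d)$ and $\nu=\phi'(0)$. By \eqref{spacing}, the argument of the last exponential is $O_\xi(1+|d|)$. For fixed $d$ we have $n/M\to\pm1$ and $\tau_n\to0$. Thus $n$ occurs in \eqref{central} for large $M$, and that argument tends to $(d\mp\nu)\xi$.

Divide \eqref{central} by $W_pe^{Ms_p\xi-\xi^2}$, whose modulus is $e^{o(M^2)}$, and let $M\to\infty$. The bound \eqref{dominate} allows us to take the limit termwise. The result is
\begin{equation}\label{limit}
e^{-\nu\xi}P_+(\xi)+e^{\nu\xi}P_-(\xi)=0,\qquad P_\pm(\xi):=\sum_{d\in\Z}b_d^\pm e^{d\xi}.
\end{equation}
By \eqref{bd}, the functions $P_\pm$ are entire, and they have period $2\pi i$. So \eqref{limit} holds for all complex $\xi$. One of $P_+,P_-$ has a nonzero coefficient, and hence by \eqref{limit} neither vanishes identically. Then $e^{2\nu\xi}=-P_+(\xi)/P_-(\xi)$ has period $2\pi i$, which means that $2\nu\in\Z$.
\end{proof}

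\begin{proof}[Proof of Theorem \ref{thm1}]
A branch of the form $\gamma q^{(1-m)/2}$ clearly crosses $\T$. Conversely, suppose that a branch $x(q)$ has been continued to a disc centred at $q_0\in\T$. The continuation vanishes only at isolated points. By the identity theorem, the relation $\Phi(x(q),q)=0$ therefore persists along the path, and it holds in the final disc wherever $|q|<1$ and $x(q)\neq0$. After moving $q_0$ slightly along $\T$, we may assume that $x(q_0)\ne0$.

Write $q_0=e^{-t_0}$ and $x(e^{-t})=e^{\phi(t)-t/2}$, with $\phi$ holomorphic near $t_0$. Then $u(\phi(t),t)$ vanishes identically for $\re t>0$ near $t_0$. By Proposition \ref{gap}, $2\phi'$ takes integer values on an interval of the imaginary axis. Hence $2\phi'$ is a constant $m\in\Z$, and $x(q)=\gamma q^{(1-m)/2}$.

For such a branch we have
\begin{equation}\label{monomial}
\sum_{n\in\Z}c_n\gamma^nq^{n(n-m)/2}=0
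\end{equation}
identically. This is a Laurent series in $q^{1/2}$, and the exponent $n(n-m)/2$ is attained only at $n$ and $m-n$. Comparing coefficients gives \eqref{reflect}.
\end{proof}

\begin{remark}
Proposition \ref{gap} does not require $U$ to vanish. For example, if $g\not\equiv0$ is a rational function other than a monomial, then $\Phi(g(q),q)$ cannot be continued across any arc of $\T$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{products}
Let $\mathcal N=\{n:c_n\ne0\}$, which is an infinite set by \eqref{Phi}. Each pair of consecutive elements of $\mathcal N$ gives rise to branches of zeros near $q=0$. Theorem \ref{thm1} turns these branches into symmetries.

\begin{lemma}\label{edge}
Assume condition {\rm(i)} of Theorem \ref{thm2}. Let $n_1<n_2$ be consecutive elements of $\mathcal N$. Then \eqref{reflect} holds with $m=n_1+n_2$ for every $\gamma$ satisfying $\gamma^{n_2-n_1}=-c_{n_1}/c_{n_2}$.
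\end{lemma}
\begin{proof}
The function
\[w^{n_1n_2}\Phi(yw^{1-m},w^2)=\sum_{n\in\mathcal N}c_ny^nw^{(n-n_1)(n-n_2)}\]
is holomorphic for $y\neq0$ and $|w|<1$. At $w=0$ it equals $c_{n_1}y^{n_1}+c_{n_2}y^{n_2}$, which has a simple zero at $\gamma$. The implicit function theorem gives a holomorphic zero $y(w)$ with $y(0)=\gamma$. By Theorem \ref{thm1}, the branch $y(w)w^{1-m}$, where $w=q^{1/2}$, is a monomial in $w$. Hence $y(w)$ is constant. So \eqref{monomial} holds, and \eqref{reflect} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The left side of \eqref{quintuple} equals $-\sum_j\big(\frac j3\big)q^{(j+1)(j+2)/6}x^{j+1}$. Suppose that (iii) holds. Up to a monomial factor, $\Phi$ is then obtained from \eqref{triple} or \eqref{quintuple} by substituting $\omega^2q^{L^2}$ or $\omega^6q^{3L^2}$, respectively, for $q$, and a constant multiple of $x^Lq^\mu$ for $x$, with $\mu$ rational. Every branch of zeros annihilates one factor of the product, so (ii) holds. An algebraic function has finitely many singular points, so (ii) implies (i).

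Now assume (i). Take three consecutive elements $n_1<n_2<n_3$ of $\mathcal N$, with gaps $g=n_2-n_1$ and $g'=n_3-n_2$. By Lemma \ref{edge}, $\mathcal N$ is invariant under the reflections
\begin{equation}\label{two}
n\mapsto n_1+n_2-n,\qquad n\mapsto n_2+n_3-n.
\end{equation}
Their composition is the translation by $g+g'$. Hence $\mathcal N=\{n_1,n_2\}+(g+g')\Z$, and the group generated by \eqref{two} acts transitively on $\mathcal N$.

For the pair $n_1,n_2$, the relation \eqref{reflect} holds for both $\gamma$ and $\gamma e^{2\pi i/g}$. Taking $n=n_3$, we see that $g$ divides $2n_3-n_1-n_2=g+2g'$. Thus $g\mid2g'$, and symmetrically $g'\mid2g$. So the two gaps are equal, or one is twice the other. With $L=\min(g,g')$ and a suitable $r$, this says that
\[\mathcal N=\{r+Lj:\chi(j)\ne0\},\]
where $\chi=1$ in the first case and $\chi=\big(\frac\cdot3\big)$ in the second.

For $\chi(j)\neq0$ write $c_{r+Lj}=\chi(j)b_j$, and let $n_i=r+Lj_i$. Take $i\in\{1,2\}$ and $J=j_i+j_{i+1}$. If $\chi=1$, then $J$ is odd. Otherwise $3\mid J$, so that $\chi(J-j)=-\chi(j)$. In both cases \eqref{reflect} takes the form
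\begin{equation}\label{brel}
b_{J-j}=\kappa_i^{\,2j-J}b_j\qquad(\chi(j)\ne0)
\end{equation}
with a constant $\kappa_i\ne0$.

Every sequence $C\lambda^j\omega^{j^2}$ also satisfies relations of the form \eqref{brel}. By quadratic interpolation of logarithms, we can choose nonzero $C,\lambda,\omega$ so that it agrees with $b_j$ at $j_1,j_2,j_3$. The quotient $\tilde b_j=b_j/(C\lambda^j\omega^{j^2})$ then satisfies \eqref{brel} with new constants $\tilde\kappa_i$. Taking $j=j_{i+1}$ gives $\tilde\kappa_i^{\,j_{i+1}-j_i}=1$. The difference $j_{i+1}-j_i$ is $1$ or $2$ and has the parity of $J$, so it divides $2j-J$. Hence $\tilde b_{J-j}=\tilde b_j$ for both values of $i$, and transitivity gives $\tilde b_j=1$ for all $j$ with $\chi(j)\ne0$. Finally, \eqref{Phi} forces $|\omega|=1$. This proves (iii).
\end{proof}

\begin{remark}
Only the branches attached to three consecutive nonzero coefficients were used. For example, suppose that $c_0c_1c_2\ne0$, and that the two zeros asymptotic to $-c_0/c_1$ and $-c_1/(c_2q)$ as $q\to0$ both cross $\T$. Then $\Phi$ is already a rescaled triple product.
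\end{remark}

\section{The Taylor Coefficients of $X_k$}\label{coefficients}
We use the following results of Xie and Zhang \cite[Theorem 1.1, Proposition 2.1 and Lemma 2.2]{XZ}, valid for each $k\ge1$.
\begin{enumerate}
\item[(X1)] $X_k$ is holomorphic in $\D$, and continuous and nonvanishing on $\overline\D\setminus\{1\}$. For $q\in\T\setminus\{1\}$, the zeros of $f(\cdot,q)$ are simple, they are exactly the numbers $x_k(q)$, and $|x_k(q)|<|x_{k+1}(q)|$.
\item[(X2)] $ke(1-q)X_k(q)=1+O_k(|1-q|^{2/3})$ as $q\to1$ along $\T$.
\item[(X3)] $\log|(1-q)X_k(q)|$ is bounded in $\D$.
\end{enumerate}
The series $f(x,e^{-i\theta})$ may be differentiated termwise any number of times. By (X1) and the implicit function theorem, $X_k$ is therefore $C^\infty$ on $\T\setminus\{1\}$. Near $q=1$ we use the variables
\begin{equation}\label{variables}
q=e^{-t},\qquad t=i\theta,\qquad\theta=\rho^3,\qquad\epsilon=t^{1/3}=\rho e^{\pi i/6}\qquad(\rho>0).
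\end{equation}

\subsection{The zeros near $q=1$}
We start from a Gaussian integral for $f$, of the kind used in \cite{DPRRW,sokal2009,XZ}. Put $\zeta_k=2^{-1/3}\alpha_k$.

\begin{proposition}\label{airy}
The function $G_k=ke\,t\,X_k(e^{-t})$ extends to a $C^\infty$ function of $\rho$ on some interval $[0,\rho_0)$. Its Taylor series at $0$, written in powers of $\epsilon$, has real coefficients and equals $1+\zeta_k\epsilon^2+O(\epsilon^3)$.
\end{proposition}
\begin{proof}
Let $\mathcal L$ be the path that runs along rays from $-i\infty$ to $0$ and then to $e^{3\pi i/4}\infty$. Since $|e^{w^2/(2t)}|=\exp(\re w\,\im w/\theta)$, Cauchy's theorem shows that the integral of $e^{w^2/(2t)}$ over $1+nt+\mathcal L$ has a value $K$ independent of $n$. Thus
\[Ke^{-n^2t/2}=\int_{\mathcal L}\exp\Big(\frac{(1+v)^2}{2t}+n(1+v)\Big)dv.\]
We insert this into \eqref{fx}. Termwise integration is allowed because $\re v\le0$ on $\mathcal L$. Put
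\begin{equation}\label{xzeta}
x=-\frac{e^{-t/2}}{et}(1+\epsilon^2\zeta),\qquad h(v)=e^v-1-v-\frac{v^2}2,
\end{equation}
and substitute $v=\epsilon s$. We get
\begin{equation}\label{fA}
Kf(x,e^{-t})=\epsilon\,e^{-1/(2t)-\zeta/\epsilon}A(\zeta,\rho),
\end{equation}
where, with $\mathcal L'=e^{-\pi i/6}\mathcal L$,
\[A(\zeta,\rho)=\int_{\mathcal L'}\exp\Big(-\frac{h(\epsilon s)}{\epsilon^3}-\zeta\,\frac{e^{\epsilon s}-1}\epsilon\Big)ds.\]

On the ray $v=-ir$ we have $\im h(v)=r-\sin r$. On the ray $v=re^{3\pi i/4}$,
\[\frac{d^2}{dr^2}\im h(v)=1-\re e^v\ge1-e^{-r/\sqrt2}.\]
Since $h(0)=h'(0)=0$, it follows that $\im h(v)\ge c\min(|v|^3,|v|)$ on $\mathcal L$ for some $c>0$. Also $|e^v-1|\le|v|$ there. For $|\zeta|\le R$, the integrand of $A$ is consequently bounded by
\[\exp\big(R|s|-c\min(|s|^3,|s|/\rho^2)\big),\]
which is $O_R(e^{-|s|})$ once $\rho$ is small in terms of $R$. The exponent in the definition of $A$ equals
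\[-\frac{s^3}2\int_0^1(1-y)^2e^{y\epsilon s}\,dy-\zeta s\int_0^1e^{y\epsilon s}\,dy.\]
As $\re(\epsilon s)\le0$, each of its derivatives in $\rho$ and $\zeta$ is bounded by a polynomial in $|s|$. So for every $R$, the function $A$ is $C^\infty$ for $|\zeta|<R$ and small $\rho\ge0$, and it is holomorphic in $\zeta$.

Write the Taylor series of $A$ at $\rho=0$ as $\sum_jA_j(\zeta)\epsilon^j$. The contour integral for the Airy function \cite[9.5.4]{DLMF} gives
\[A_0(\zeta)=\int_{\mathcal L'}e^{-s^3/6-\zeta s}\,ds=2^{4/3}\pi i\,\Ai(-2^{1/3}\zeta).\]
The zeros of $A_0$ are the numbers $\zeta_j$, and they are simple. Each $A_j$ is the same integral with an additional factor in $\R[s,\zeta]$, so it is a combination of derivatives of $A_0$ with coefficients in $\R[\zeta]$. In particular $A_j/i$ is real on $\R$.

For small $\rho$, the function $A(\cdot,\rho)$ has exactly one zero $Z_j(\rho)$ near $\zeta_j$. The formula $Z_j=\frac1{2\pi i}\oint\zeta\,(\partial_\zeta A/A)\,d\zeta$ shows that it is $C^\infty$ up to $\rho=0$. Solving $A(Z_j,\rho)=0$ recursively, we see that the Taylor series of $Z_j$ in $\epsilon$ has real coefficients. Moreover $A(\cdot,\rho)\not\equiv0$, so $K\ne0$. By \eqref{fA}, the zeros of $A$ thus correspond to those of $f$ under \eqref{xzeta}.

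It remains to match the indices. By (X2), the zeros $x_1,\dots,x_k$ correspond to bounded values of $\zeta$ as $\rho\to0$. Choose $R$ larger than this bound and different from every $\zeta_j$. By Hurwitz's theorem, for small $\rho$ the zeros of $A$ in $|\zeta|<R$ are exactly the $Z_j$ with $\zeta_j<R$. The numbers
\[|1+\epsilon^2Z_j|=1+\tfrac12\zeta_j\rho^2+O(\rho^3)\]
increase with $j$. By (X1), $x_k$ therefore corresponds to $Z_k$. This gives
\[G_k=e^{-(k-1/2)\epsilon^3}\big(1+\epsilon^2Z_k(\rho)\big),\]
and the proposition follows.
\end{proof}

\subsection{Extraction of the coefficients}
By Corollary \ref{cor1}, no contour of integration for $X_k$ can leave the closed disc. We therefore use Darboux's method, in the following form.

\begin{lemma}\label{darboux}
Let $g(q)=\sum g_nq^n$ have real coefficients, and be holomorphic in $\D$, continuous on $\overline\D\setminus\{1\}$ and $C^\infty$ on $\T\setminus\{1\}$. Suppose that $(1-q)g(q)$ is bounded in $\D$. Suppose also that, in the notation \eqref{variables}, $t\,g(e^{-t})$ is $C^\infty$ in $\rho$ up to $\rho=0$, with Taylor series $\sum_{j\ge0}D_j\epsilon^j$ and $D_j\in\R$. Then
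\[g_n\sim\sum_{j\ge0}\frac{D_j}{\Gamma(1-j/3)}\,n^{-j/3}\qquad(n\to\infty),\]
where the terms with $j=3,6,9,\dots$ are zero.
\end{lemma}
\begin{proof}
Let $\Li_\alpha(q)=\sum_{n\ge1}n^{-\alpha}q^n$. For every $\alpha\ge0$, the function
\[\frac{\Li_\alpha(e^{-t})}{\Gamma(1-\alpha)}-t^{\alpha-1}\]
is holomorphic at $t=0$ and has real Taylor coefficients. This is trivial if $\alpha$ is a positive integer, and it is \cite[25.12.12]{DLMF} otherwise. Fix an integer $m\ge1$, and put
\[g^*=g-\sum_{j=0}^{3m+3}\frac{D_j}{\Gamma(1-j/3)}\Li_{j/3}.\]
For small $\theta>0$ we then have $g^*(e^{-t})=H(t)+S(\rho)/t$. Here $H$ is holomorphic at $0$ with real coefficients, and $S$ is $C^\infty$ and vanishes to order at least $3m+4$ at $0$. The derivatives of $S(\theta^{1/3})/\theta$ of order at most $m$ tend to $0$ with $\theta$. Complex conjugation gives the corresponding statement for $\theta<0$, with the same $H$. So the boundary values of $g^*$ form a $C^m$ function on all of $\T$.

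Since $(1-q)g^*(q)$ is bounded in $\D$, the Phragm\'en--Lindel\"of principle shows that $g^*$ itself is bounded. Its Taylor coefficients are thus the Fourier coefficients of its boundary values, and these are $O(n^{-m})$. As $m$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The coefficients \eqref{akn} are real. By (X1), (X3) and Proposition \ref{airy}, Lemma \ref{darboux} applies to both $X_k$ and $1/X_k$. The relevant Taylor series are
\begin{align*}
tX_k(e^{-t})&=\frac{G_k}{ke}=\frac1{ke}\big(1+\zeta_k\epsilon^2+O(\epsilon^3)\big),\\
\frac t{X_k(e^{-t})}&=\frac{ke\,\epsilon^6}{G_k}=ke\big(\epsilon^6-\zeta_k\epsilon^8+O(\epsilon^9)\big).
\end{align*}
The powers $\epsilon^3$, $\epsilon^6$ and $\epsilon^9$ contribute nothing. Since $\beta_k=\zeta_k/\Gamma(1/3)$ and $\Gamma(-5/3)=\frac9{10}\Gamma(1/3)$, we obtain the two stated expansions.
\end{proof}

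\end{document}
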